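# A first-order proof of the sharp Hardy inequality for Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Hardy inequality for the Dunkl gradient directly from the definition, by expanding a square. The only algebraic input is one telescoping sum. The same sum gives the many-particle Hardy inequality for every root system in a few lines, without Dunkl operators. Both proofs are self-contained and give exact remainders. We also determine the best radial constant in the many-particle inequality.

## 1. Statements and earlier work

Let $R\subset\mathbb R^N$ be a nonempty reduced root system, not necessarily crystallographic or of full rank, normalised by $|\alpha|^2=2$. Let $G$ be its reflection group and $k\ge0$ a $G$-invariant function on $R$.

We index the positive roots by their reflections, denoted $s,t$. Thus $s$ has root $\alpha_s$ and multiplicity $k_s$, and
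$$sx=x-\ell_s(x)\alpha_s,\qquad \ell_s(x)=\alpha_s\cdot x .$$
Let $\Omega$ be the complement of the walls $\{\ell_s=0\}$, and put
$$w=\prod_s|\ell_s|^{2k_s},\qquad d\mu=w\,dx,\qquad \gamma=\sum_sk_s,\qquad \lambda=\frac{N+2\gamma-2}{2}.$$
The Dunkl gradient is
$$\nabla_kf=\nabla f+\sum_s(f-f\circ s)\,v_s,\qquad\text{where } v_s=\frac{k_s\alpha_s}{\ell_s}.$$

The central theorem of Velicu's paper [V1] is the sharp Hardy inequality.

**Theorem A** ([V1, Theorem 3.3]). *If $N+2\gamma>2$, then for all $f\in C_c^\infty(\mathbb R^N;\mathbb C)$,*
$$\int|\nabla_kf|^2\,d\mu\ \ge\ \lambda^2\int\frac{|f|^2}{|x|^2}\,d\mu ,$$
*and the constant is sharp.*

The application named in the title of that paper is the many-particle inequality.

**Theorem B** ([V1, Theorem 7.1]). *For every multiplicity $k\ge0$ and all $f\in C_c^\infty(\Omega;\mathbb C)$,*
$$\int|\nabla f|^2\,dx\ \ge\ 2\sum_s(k_s-k_s^2)\int\frac{|f|^2}{\ell_s^2}\,dx+\lambda^2\int\frac{|f|^2}{|x|^2}\,dx .$$

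### Earlier proofs

Theorem A follows from the sharp Pitt inequality of Gorbachev, Ivanov and Tikhonov [GIT] and Plancherel's theorem for the Dunkl transform. It also follows from the expansion in spherical $h$-harmonics. Further Hardy inequalities and identities in this setting are due to Anoop and Parui [AP] and to Wang [W].

The most elementary earlier proof I know is the one in [V1, §3]. It has five layers:

1. Dunkl's cancellation lemma [D], usually proved by passing to dihedral subgroups and using divisibility of alternating polynomials (see [DX]).
2. The explicit formula for the Dunkl Laplacian $\Delta_k$, a second-order computation based on that lemma.
3. Skew-adjointness of the Dunkl operators, obtained in [R] for $k\ge1$ and then by analytic continuation.
4. The computation of $\Delta_k(f^2)-2f\Delta_kf$, whose integral gives $\|\nabla_kf\|_2\ge\|\nabla f\|_2$ [V2, §3].
5. An auxiliary inequality for $x\cdot\nabla$, applied to the singular function $f/|x|$.

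The first four layers are quoted in [V1], and they contain the difficulty. Theorem B is then deduced from Theorem A by conjugating $\Delta_k$ to a Calogero–Moser operator and symmetrising chamber by chamber.

### What is new

- **A telescoping proof of the cancellation lemma.** It uses no dihedral subgroups and no polynomial algebra.
- **A first-order proof of Theorem A.** The Dunkl Laplacian, skew-adjointness, the carré du champ, the Dunkl transform and $h$-harmonics do not appear. No result of Dunkl theory is quoted, and all $k\ge0$ are treated at once.
- **A proof of Theorem B independent of Theorem A.** It also covers $N+2\gamma\le2$, where Theorem A does not apply.
- **The best radial constant in Theorem B** (Proposition C). It exceeds $\lambda^2$ whenever $N\ge2$ and some $k_s<\frac12$.

The statement of the lemma is Dunkl's, and identity (6) below is the integrated formula of [V2, §3]. For these two facts only the proofs are new, to my knowledge. The proof of Theorem B uses the classical ground-state method, which was applied to many-particle inequalities in [HHLT] and [L]. In particular, [L] treats $k=\frac12$ for type $A$ without the radial term, and for the coordinate hyperplanes with it.

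Sections 2–4 contain the complete proofs of Theorems A and B. Section 5 contains two complements.

## 2. A telescoping sum

Since $s\alpha_t=\pm\alpha_{sts}$ and $k_{sts}=k_t$, we have
$$w(sx)=w(x),\qquad v_t(sx)=s\,v_{sts}(x).\tag{1}$$
Put $a=\sum_sv_s$. Directly from the definitions, on $\Omega$,
$$\nabla w=2wa,\qquad \operatorname{div}v_s=-\frac{2k_s}{\ell_s^2},\qquad x\cdot a=\gamma .\tag{2}$$

**Lemma.** *For every $g\in G\setminus\{1\}$, we have $\displaystyle\sum_{st=g}v_s\cdot v_t=0$ on $\Omega$.*

*Proof.* Put $h(s,t)=k_s(\alpha_s\cdot v_t)\,\alpha_s$, which does not depend on the signs of the roots. If $st=g$, then $x-gx=\ell_s\,\alpha_s+\ell_t\,s\alpha_t$. Since $(s\alpha_t)\cdot\alpha_s=-\alpha_t\cdot\alpha_s$,
$$(v_s\cdot v_t)(x-gx)=k_sk_t(\alpha_s\cdot\alpha_t)\Big(\frac{\alpha_s}{\ell_t}+\frac{s\alpha_t}{\ell_s}\Big)=h(s,t)-h(sts,s).$$
The injective map $(s,t)\mapsto(sts,s)$ permutes the finitely many pairs with product $g$, so the right side sums to zero. As $x-gx\ne0$ on a dense set, the lemma follows by continuity. ∎

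The permutation used here is the familiar Hurwitz move. Multiplying by $x-gx$ is akin to taking commutators with linear functions, as in the proof in [EM] that Dunkl operators commute.

## 3. Proof of Theorem A

We prove that for every $f\in C_c^1(\mathbb R^N;\mathbb C)$,
$$\int\Big(|\nabla_kf|^2-\lambda^2\frac{|f|^2}{|x|^2}\Big)d\mu=\int\Big|\nabla f+\lambda\frac{x}{|x|^2}f\Big|^2d\mu+\sum_sk_s\int\frac{|f-f\circ s|^2}{\ell_s^2}\,d\mu .\tag{3}$$
Separating real and imaginary parts, we may take $f$ real. Write $u_s=f-f\circ s$. Expanding the square and using $2u_su_t=u_s^2+u_t^2-(u_s-u_t)^2$ gives
$$|\nabla_kf|^2=|\nabla f|^2+\sum_s\big(2u_s\,v_s\cdot\nabla f+u_s^2\,v_s\cdot a\big)-\frac12\sum_{s\ne t}(u_s-u_t)^2\,v_s\cdot v_t .\tag{4}$$
Every term is $\mu$-integrable. Indeed, $u_s$ has compact support and $|u_s|\le C|\ell_s|$, while $|v_t|w\le Ck_t|\ell_t|^{2k_t-1}$ is integrable on bounded sets.

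**The double sum integrates to zero.** We have $u_s-u_t=f\circ t-f\circ s$. In the $(s,t)$ term, substitute $x\mapsto sx$, use (1), and rename $sts$ as $t$. The integral of the sum becomes
$$\sum_{s\neq t}\int\big(f(stx)-f(x)\big)^2\,v_s\cdot v_t\,d\mu .$$
Grouping the terms by $g=st$, we see from the Lemma that this vanishes.

**The single sum has nonnegative integral.** The substitution $x\mapsto sx$ turns $u_s\,v_s\cdot\nabla f$ into $-u_s\,v_s\cdot\nabla(f\circ s)$. So under the integral we may replace $2u_s\,v_s\cdot\nabla f$ by $u_s\,v_s\cdot\nabla u_s$. By (2),
$$\big(u_s\,v_s\cdot\nabla u_s+u_s^2\,v_s\cdot a\big)w=\tfrac12\operatorname{div}(u_s^2\,w\,v_s)+k_s\frac{u_s^2}{\ell_s^2}\,w .\tag{5}$$
The field $u_s^2wv_s$ is parallel to $\alpha_s$, compactly supported, and continuous across the walls. Almost every line parallel to $\alpha_s$ meets the walls in finitely many points. Integrating along these lines shows that the divergence has integral zero. Thus (4) gives
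$$\int|\nabla_kf|^2\,d\mu=\int|\nabla f|^2\,d\mu+\sum_sk_s\int\frac{u_s^2}{\ell_s^2}\,d\mu .\tag{6}$$

**The radial term.** In polar coordinates $x=r\theta$ we have $d\mu=r^{2\lambda+1}dr\,d\nu$, where $d\nu=w(\theta)\,d\theta$. Moreover,
$$\Big(\Big|\nabla f+\lambda\frac{x}{r^2}f\Big|^2-|\nabla f|^2+\lambda^2\frac{f^2}{r^2}\Big)r^{2\lambda+1}=\lambda\,\partial_r\big(r^{2\lambda}f^2\big).$$
Since $\lambda>0$, the right side has integral zero along each ray. Together with (6), this proves (3), and hence the inequality.

**Sharpness.** Fix a real $\eta\in C_c^\infty(\mathbb R)$, $\eta\neq0$, and take $f=r^{-\lambda}\eta(\varepsilon\log r)\in C_c^\infty(\mathbb R^N)$. Then all $u_s$ vanish, and (3) gives
$$\frac{\int|\nabla_kf|^2\,d\mu}{\int f^2|x|^{-2}\,d\mu}=\lambda^2+\varepsilon^2\,\frac{\int(\eta')^2}{\int\eta^2}\ \longrightarrow\ \lambda^2\qquad(\varepsilon\to0).\qquad∎$$

## 4. Proof of Theorem B

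Summing the Lemma over $g\ne1$ gives $|a|^2=\sum_s|v_s|^2=2\sum_sk_s^2/\ell_s^2$. The field $V=a-\lambda x/|x|^2$ is smooth on $\Omega$, and by (2),
$$\operatorname{div}V+|V|^2=2\sum_s\frac{k_s^2-k_s}{\ell_s^2}+\frac{\lambda^2-\lambda(N-2+2\gamma)}{|x|^2}=2\sum_s\frac{k_s^2-k_s}{\ell_s^2}-\frac{\lambda^2}{|x|^2}.$$
For $f\in C_c^\infty(\Omega;\mathbb C)$, expand $|\nabla f-fV|^2$ and integrate the cross term $-V\cdot\nabla|f|^2$ by parts:
$$\int|\nabla f-fV|^2\,dx=\int|\nabla f|^2\,dx-2\sum_s(k_s-k_s^2)\int\frac{|f|^2}{\ell_s^2}\,dx-\lambda^2\int\frac{|f|^2}{|x|^2}\,dx .\tag{7}$$
The left side is nonnegative. ∎

## 5. Two complements

Nothing in this section is used above. We write $\nabla_\theta$ for the gradient on the unit sphere; it is zero if $N=1$.

### The best constant in Theorem B

**Proposition C.** *The largest constant that can replace $\lambda^2$ in Theorem B is*
$$\Big(\frac{N-2}{2}+\sum_s\max(k_s,1-k_s)\Big)^2 .$$

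*Proof.* Replacing $k_s$ by $\max(k_s,1-k_s)$ preserves $G$-invariance and does not change $k_s-k_s^2$. So it suffices to show that $\lambda^2$ is sharp when all $k_s\ge\frac12$.

We have $V=\nabla\log\psi$ with $\psi=w^{1/2}r^{-\lambda}$. Take $f=\psi\,\eta(\varepsilon\log r)\chi(\theta)$, where $\chi\ne0$ is real, smooth, and vanishes near the walls. Since $\psi^2dx=r\,dr\,d\nu$,
$$\frac{\int|\nabla f-fV|^2\,dx}{\int f^2|x|^{-2}\,dx}=\varepsilon^2\frac{\int(\eta')^2}{\int\eta^2}+\frac{\int|\nabla_\theta\chi|^2\,d\nu}{\int\chi^2\,d\nu}.$$
By (7), it remains to make the last quotient small.

Choose a smooth $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$\chi_L=\prod_s\zeta\big(-L^{-1}\log|\ell_s|\big).$$
Then $\chi_L\to1$ boundedly and almost everywhere as $L\to\infty$. Because $k_s\ge\frac12$, we have $w\le C|\ell_s|$ on the sphere for every $s$. Hence
$$\int|\nabla_\theta\chi_L|^2\,d\nu\le\frac{C}{L^2}\sum_s\int_{\{e^{-2L}\le|\ell_s|\le e^{-L}\}}\frac{d\theta}{|\ell_s|}=O(1/L).\qquad∎$$

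### The improved Hardy inequality without $h$-harmonics

Let $\lambda>0$ and $q=2+2/\lambda$. This subsection uses one outside result, the Dunkl–Sobolev inequality ([V2, Theorem 1.1]; see also [AS]): there is $c>0$ such that
$$\int|\nabla_kf|^2\,d\mu\ge c\Big(\int|f|^q\,d\mu\Big)^{2/q}\qquad\text{for all } f\in C_c^\infty(\mathbb R^N).\tag{8}$$
In [V1], the next result is derived from (8), an $h$-harmonic expansion, and a one-dimensional inequality of Maz'ya. Identity (6) lets us replace the last two by the change of variables that Adimurthi, Filippas and Tertikas [AFT] used for $k=0$.

**Proposition D** ([V1, Theorem 5.1]). *There is $c'>0$ such that every smooth $f$ with compact support in $\{|x|<\delta\}$ satisfies*
$$\int\Big(|\nabla_kf|^2-\lambda^2\frac{|f|^2}{|x|^2}\Big)d\mu\ge c'\bigg(\int|f|^q\Big(1-\log\frac{|x|}\delta\Big)^{-1-q/2}d\mu\bigg)^{2/q}.$$

*Proof.* Define $\tau,\rho,F,\tilde f$ by
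$$\tau=1-\log(r/\delta)=\rho^{-2\lambda},\qquad r^\lambda f(r\theta)=F(\tau,\theta)=\tilde f(\rho\theta).$$
The function $\tilde f$ is supported in the unit ball. It extends smoothly by $0$ to the origin, because $r=\delta\exp(1-\rho^{-2\lambda})$ and $r^\lambda$ vanish there to infinite order. Put
$$Q=|\nabla_\theta F|^2+\sum_sk_s\frac{|F(\tau,\theta)-F(\tau,s\theta)|^2}{\ell_s(\theta)^2}\ \ge0 .$$
Apply (3) to $f$ and (6) to $\tilde f$, and use $-d\tau=dr/r=2\lambda\tau\,d\rho/\rho$. With $\tau$ ranging over $(1,\infty)$, we obtain
$$\begin{aligned}
\int\Big(|\nabla_kf|^2-\lambda^2\frac{|f|^2}{|x|^2}\Big)d\mu&=\iint\big(|\partial_\tau F|^2+Q\big)\,d\tau\,d\nu,\\
\int|\nabla_k\tilde f|^2\,d\mu&=\iint\Big(2\lambda|\partial_\tau F|^2+\frac{Q}{2\lambda\tau^2}\Big)d\tau\,d\nu .
\end{aligned}$$
The second quantity is at most $\max\big(2\lambda,\frac1{2\lambda}\big)$ times the first. Since $\lambda q=2\lambda+2$, we also have
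$$2\lambda\int|\tilde f|^q\,d\mu=\iint|F|^q\,\tau^{-1-q/2}\,d\tau\,d\nu=\int|f|^q\Big(1-\log\frac{|x|}\delta\Big)^{-1-q/2}d\mu .$$
Now apply (8) to $\tilde f$. ∎

## References

[AFT] Adimurthi, S. Filippas, A. Tertikas, *On the best constant of Hardy–Sobolev inequalities*, Nonlinear Anal. 70 (2009); arXiv:0911.0948.

[AP] V. P. Anoop, S. Parui, *The Hardy inequality and fractional Hardy inequality for the Dunkl Laplacian*, Israel J. Math. 236 (2020).

[AS] B. Amri, M. Sifi, *Riesz transforms for Dunkl transform*, Ann. Math. Blaise Pascal 19 (2012); arXiv:1105.1427.

[D] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989), 167–183.

[DX] C. F. Dunkl, Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.

[EM] P. Etingof, X. Ma, *Lecture notes on Cherednik algebras*, arXiv:1001.0432.

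[GIT] D. V. Gorbachev, V. I. Ivanov, S. Yu. Tikhonov, *Sharp Pitt inequality and logarithmic uncertainty principle for Dunkl transform in $L^2$*, J. Approx. Theory 202 (2016), 109–118.

[HHLT] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, J. Tidblom, *Many-particle Hardy inequalities*, J. Lond. Math. Soc. (2) 77 (2008), 99–114.

[L] D. Lundholm, *Geometric extensions of many-particle Hardy inequalities*, J. Phys. A 48 (2015), 175203.

[R] M. Rösler, *Dunkl operators: theory and applications*, Lecture Notes in Math. 1817, Springer, 2003, 93–135.

[V1] A. Velicu, *Hardy-type inequalities for Dunkl operators with applications to many-particle Hardy inequalities*, arXiv:1901.08866.

[V2] A. Velicu, *Sobolev-type inequalities for Dunkl operators*, J. Funct. Anal. 279 (2020); arXiv:1811.11118.

[W] J. Wang, *$L^p$ Hardy's identities and inequalities for Dunkl operators*, Adv. Nonlinear Stud. 22 (2022), doi:10.1515/ans-2022-0020.
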